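\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\A{\mathcal{A}}
\def\MV{\mathrm{MV}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\str{\operatorname{str}}
\def\hc{\hat{c}}
\def\bc{\mathbf{c}}
\def\fe{\mathfrak{e}}
\def\p{\partial}
\def\e{\varepsilon}
\def\l{\lambda}
\def\half{\tfrac12}
\def\on{{}^{1}\nabla}

\begin{document}
\title{The gluing formula for analytic torsion forms\\ without product structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
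\maketitle

\begin{abstract}
We prove the gluing formula for Bismut--Lott analytic torsion forms for arbitrary metrics, and equivariantly with respect to a compact Lie group acting along the fibers. When the data are not of product type near the cutting hypersurface, a local correction appears. It extends the boundary term of Br\"uning and Ma. It also has components of positive degree, and we show that these can be nonzero in cohomology.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
The Ray--Singer torsion of a flat vector bundle is a weighted product of determinants of Hodge Laplacians. Bismut and Lott \cite{BL} extended it to a fibration $M\to S$, obtaining an even differential form on $S$. Bismut and Goette \cite{BG} constructed the equivariant version. Additivity under cutting along a hypersurface is one of Igusa's axioms for higher torsion \cite{Ig}, so it is central to the comparison of analytic and topological higher torsions; see \cite{PZZ2,PY} for results on that comparison.

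For a single manifold, the gluing formula was proved by L\"uck \cite{Lu} and Vishik \cite{Vi} for unitary bundles and product metrics. Br\"uning and Ma \cite{BM1,BM2} proved it for all flat bundles and all metrics. Their formula contains a local term built from the second fundamental form of the hypersurface.

For families, Zhu defined torsion forms on fibrations with boundary, formulated the gluing formula, and proved it under additional hypotheses \cite{Zhu1,Zhu2}. Puchol, Zhang and Zhu \cite{PZZ} removed those hypotheses, and Zhu \cite{Zhu3} deduced the version with absolute and relative boundary conditions. Yan \cite{Yan} gave a shorter proof by Witten deformation, and So \cite{So} studied the problem by analytic surgery. In these works the geometry is of product type near the hypersurface, and no group acts.

This paper removes both restrictions. The Br\"uning--Ma form has the dimension of the cut fiber as its degree, so its fiber integral is a function on $S$. One might therefore expect no correction in positive degrees. We will see that this expectation is false.

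\subsection{Main results}
Let $\pi:M\to S$ be a smooth fibration over a connected base, with compact fiber $Z$ of dimension $m$. We allow a boundary $\p M=\p_-M\sqcup\p_+M$, with absolute conditions on $\p_-M$ and relative conditions on $\p_+M$. Let $(F,\nabla^F)$ be a flat complex vector bundle on $M$. Let $N$ be a hypersurface in the interior of $M$ which fibers over $S$ with closed fiber $Y$, and which cuts $M$ into fibrations $M_1,M_2$ with fibers $Z_1,Z_2$. Along $N$ we put absolute conditions on $M_1$ and relative conditions on $M_2$.

Choose a metric $g^{TZ}$ on the vertical tangent bundle, a Hermitian metric $h^F$, and a horizontal bundle $T^HM$ tangent to $N$ and $\p M$. Tangency just says that $T^HM$ restricts to a connection on each fibration $M_i\to S$, which is needed to define its torsion form. Let $G$ be a compact Lie group, possibly trivial, acting on $M$ and $F$ over the identity of $S$ and preserving all of the above. Fix $g\in G$, and denote its fixed point sets by $Z_g,Y_g,N_g$, and so on.

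Let $\T,\T_1,\T_2$ be the equivariant torsion forms of $M,M_1,M_2$ (Definition \ref{deftor}). Let $H,H_1,H_2$ be the corresponding flat bundles of fiberwise cohomology, with their $L^2$-metrics. Let $\T_\MV$ be the torsion form of the exact sequence
\begin{equation}\label{mv}
\cdots\to H_2^q\to H^q\to H_1^q\xrightarrow{\ \p\ }H_2^{q+1}\to\cdots,
\end{equation}
where $H^q_2,H^q,H^q_1$ are placed in degrees $3q,3q+1,3q+2$. Put $\chi_g(Y,F)=\sum_q(-1)^q\Tr[g|_{H^q(Y,F)}]$. Let $Q^S$ be the space of even forms on $S$, let $Q^S_0$ be the subspace of exact ones, and let $\varphi$ act on $2j$-forms by $(2\pi i)^{-j}$.

Let $\nabla^{TZ}$ be the Bismut connection on $TZ$, and let $n$ be the unit normal to $Y$ pointing into $Z_1$. On $N_g$ we have the curvature $R$ of $TY_g$, the $TY_g$-valued $1$-form $\sigma=\nabla^{TZ}n$, and its covariant differential $\tau$. In Definition \ref{defB} we construct a universal polynomial $B$ in $R,\sigma,\tau$. It is a form on $N_g$ with values in the orientation line of $TY_g$, and it vanishes if $\sigma=0$.

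\begin{thm}\label{main}
In $Q^S/Q^S_0$,
\begin{equation}\label{maineq}
\T-\T_1-\T_2-\T_\MV=\frac{\log2}{2}\,\chi_g(Y,F)-2\varphi\int_{Y_g}\Tr^F[g]\,B .
\end{equation}
\end{thm}

For $g=1$ and product data, this is the main theorem of \cite{Yan}. For $g=1$ and $S$ a point, it computes the same quantity as \cite{BM2}. In particular, the degree zero part of $\int_YB$ is the Br\"uning--Ma term, up to normalization. Note that the correction does not involve $h^F$.

\begin{thm}\label{thmB}
The form $B$ has components only in degrees congruent to $\dim Y_g$ modulo $4$. If $\dim Y_g=1$, then
\[
B=\frac{\sigma}{4\pi}\Big(1+\frac{\tau^2}{42}+O(\tau^4)\Big).
\]
\end{thm}

Thus there is no correction in degrees $4j+2$. In degree $4$ it cannot be omitted, as the next result shows.

\begin{cor}\label{example}
Let $\mathsf P\to S$ be a principal circle bundle with connection and first Chern form $c_1$. Let $M=\mathsf P\times_{S^1}S^2$, where $S^2$ is the unit sphere, and let $Z_1$ be the ball of radius $r\in(0,\pi)$ about a pole. For $g=1$,
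\[
\T-\T_1-\T_2-\T_\MV=\operatorname{rank}(F)\Big(\cos r-\frac{\cos^3r}{42}\,c_1^2+\text{terms of degree}\ge8\Big)
\]
in $Q^S/Q^S_0$. For the Hopf bundle over $\C P^2$, $F\neq0$ and $r\ne\pi/2$, the degree $4$ part is not exact.
\end{cor}

Each homogeneous component of $B$ is a finite sum of explicit integrals over a Euclidean half-space. We do not have a closed expression for the whole series.

\subsection{Main ideas}
The first step is a local index theorem for the Bismut--Lott superconnection on fibrations with boundary. We use Getzler's rescaling \cite{Ge}. As in \cite{BM1}, the normal Clifford variables are not rescaled. We apply the rescaling to the first order operator $D_t$ and not to its square, so that the boundary condition stays fixed. The limit is a Dirac operator on a half-space in a constant magnetic field, whose entries are the forms $R$ and $\tau$. Its spectral asymmetry produces $B$. This reduces Theorem \ref{main} to product data.

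The second step is the equivariant formula for product data, which we prove directly. We multiply $h^F$ by $a^2$ on $M_2$ and let $a$ go from $1$ to $0$. This is Vishik's moving boundary condition \cite{Vi}, and we follow Lesch's treatment of it in degree zero \cite{Le}, including the gauge transformation that fixes the domain. After that transformation the deformation is a bounded perturbation. As in \cite{PZZ,Yan}, finitely many eigenvalues tend to zero, and they account for $\T_\MV$. No earlier gluing formula is used.

\subsection{Organization}
Section \ref{prelim} defines the torsion forms and the form $B$. Section \ref{inter} states three intermediate results and derives Theorem \ref{main} from them. The local index theorem is proved in \S\ref{small}, and the product case in \S\ref{moving}. The symmetries of the model operator, Theorem \ref{thmB} and Corollary \ref{example} are proved in \S\ref{comp}.

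\section{Preliminary}\label{prelim}
We write $\equiv$ for equality modulo exact forms. A smooth form that is a locally uniform limit of exact forms integrates to zero over every smooth cycle, so it is exact. Since exactness is tested on cycles, we may work over a relatively compact part of $S$, and all estimates are uniform there. Tensor products and commutators are graded. Forms on $S$ stand on the left in supertraces and fiber integrals. The factor $\varphi$ only rescales each degree, and we omit it until the proof of Corollary \ref{example}.

\subsection{The superconnection on a fibration with boundary}
Let $E=\Omega(Z,F)$, with its $L^2$-metric and number operator $N^Z$. For $X\in TZ$ put $c(X)=X^*\wedge-i_X$ and $\hc(X)=X^*\wedge+i_X$. Let $\omega^F=(h^F)^{-1}\nabla^Fh^F$. We recall the following from \cite[\S3]{BL}. One has $d^M=d^Z+\nabla^E+i_T$, where $\nabla^E_U=L_{U^H}$ and $T(U_1,U_2)=-P^{TZ}[U_1^H,U_2^H]$. Let $C'_t=t^{N^Z/2}d^Mt^{-N^Z/2}$, and let $C''_t$ be its formal adjoint. Both are flat, and
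\begin{equation}\label{Dt}
D_t:=\half(C''_t-C'_t)=\sqrt t\,V+\half\omega^E-\tfrac1{2\sqrt t}\hc(T),\qquad V=\half(d^{Z,*}-d^Z).
\end{equation}
Here, with $\Theta_U=\half L_{U^H}g^{TZ}$ and $(e_i)$ an orthonormal basis of $TZ$,
\begin{equation}\label{omegaE}
\omega^E(U)=\omega^F(U^H)+\sum_{i,j}\Theta_U(e_i,e_j)\,\hc(e_i)c(e_j).
\end{equation}

On the boundary let $n$ be the inward unit normal, and put $\Gamma=c(n)\hc(n)$. We impose
\[
\Gamma u=\pm u\quad\text{on }\p_\pm Z .
\]
This is an elliptic boundary condition, and $V$ is skew-adjoint on the $H^1$-sections that satisfy it. Hodge theory identifies $\ker V$ with $H=H(Z,\p_+Z;F)$. If $P$ is the orthogonal projection onto $\ker V$, the flat connection of $H$ is $P\nabla^EP$. Hence its form $\omega^H$, defined like $\omega^F$, is $P\omega^EP$.

We give $D_t$ the domain of $V$. The difference $D_t-\sqrt tV$ is bounded and has positive degree on $S$. So the perturbation series for $(\l-D_t)^{-1}$ and for $e^{rD_t}$ are finite. The letter $\phi$ will always denote a polynomial times $e^{bx^2}$, with $b>0$. Then
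\begin{equation}\label{calc}
\phi(D_t)=\frac1{2\pi i}\int_{\mathcal C}\phi(\l)(\l-D_t)^{-1}d\l=\int_\R\hat\phi(r)e^{rD_t}dr .
\end{equation}
Here $\mathcal C=\{|\operatorname{Re}\l|=1\}$ is oriented positively around $i\R$, and $\hat\phi$ is a polynomial times a Gaussian. The operator $\phi(D_t)$ has a smooth kernel. The group $e^{rD_t}$ propagates with speed at most $\sqrt t/2$, by the usual energy estimate, in which the boundary term vanishes. We will use this to localize kernels, as in \cite{CGT}.

Let $f(x)=xe^{x^2}$, and set
\[
\F_t=\Tr_s[gf(D_t)],\qquad \F^\wedge_t=\Tr_s\big[g\tfrac{N^Z}2f'(D_t)\big].
\]
For a graded $G$-bundle $W$ put $\chi_g(W)=\sum(-1)^q\Tr[g|_{W^q}]$ and $\chi'_g(W)=\sum(-1)^qq\Tr[g|_{W^q}]$. If $W$ is flat and has a metric, put $f_g(W)=\Tr_s[gf(\omega^W/2)]$.

The next two lemmas are in \cite{BL,BG} for closed fibers. We give proofs that allow boundary conditions.

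\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] $\F_t$ is closed.
\item[(b)] $\Tr_s[ge^{bD_t^2}]=\chi_g(H)$ for all $b>0$. Hence $\Tr_s[gf'(D_t)]=\chi_g(H)$.
\item[(c)] If $Q$ is bounded, even and $G$-invariant, and $u$ is an extra coordinate on the base, then $\Tr_s[gf(D_t+du\,Q)]=\F_t+du\Tr_s[gQf'(D_t)]$.
\end{enumerate}
\end{lem}
\begin{proof}
We drop the index $t$.

(a) The boundary condition has two parts. The first says that the pull-back of $u$ to $\p_+Z$ vanishes. It is preserved by $C'$, since $T^HM$ is tangent to $\p M$. The second says that the pull-back of $*u$ to $\p_-Z$ vanishes. It is preserved by $C''$, since the Hodge star and $h^F$ identify $C''$, up to signs, with the flat superconnection of the dual bundle.

Let $\mathcal S$ be the space of smooth $u$ such that every $D^lu$ satisfies the boundary condition. If $u\in\mathcal S$, then $C'u=C''u-2Du$ satisfies both parts, and so does $C''u$. Flatness gives $C'D=-DC''$ and $C''D=-DC'$. Hence $C=\half(C'+C'')$ preserves $\mathcal S$ and anticommutes with $D$ there. By \eqref{calc}, $C$ supercommutes on $\mathcal S$ with $K_1=De^{D^2/2}$ and $K_2=e^{D^2/2}$.

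Write $C=\nabla+A$, where $\nabla=\nabla^E+\half\omega^E$ and $A$ is a fiberwise differential operator. Then
\[
d\F_t=\Tr_s\big[g[\nabla,K_1]K_2\big]+\Tr_s\big[g[\nabla,K_2]K_1\big].
\]
The $K_i$ take values in $\mathcal S$, so $\nabla$ may be replaced by $-A$. The operators $AK_i$ are of trace class, and the four resulting terms cancel in pairs by cyclicity.

(b), (c) Under a bounded odd variation $\dot D$ of positive degree, the domain of $D$ is fixed, and Duhamel's formula gives
\[
(e^{bD^2})^{\displaystyle\cdot}=\int_0^b\big(De^{(b-r)D^2}\dot De^{rD^2}+e^{(b-r)D^2}\dot DDe^{rD^2}\big)dr .
\]
The two terms have opposite supertraces. So in (b) we may scale $D_t-\sqrt tV$ to zero and apply the McKean--Singer formula. Also $f'(D)=(1+2\p_b)e^{bD^2}|_{b=1}$. After multiplication by $D$, the two terms have equal supertraces. With $\dot D=du\,Q$, this gives (c).
\end{proof}

\begin{lem}\label{large}
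Let $P$ be a finite rank spectral projection of $V^2$ whose range contains $\ker V$. Put $D_t^P=P(\sqrt tV+\half\omega^E)P$. For $t\ge1$, in trace norm,
\[
\|\phi(D_t)-P\phi(D^P_t)P\|_1\le Ct^{-1/2}.
\]
The constant depends only on $\phi$, $\dim S$, $\operatorname{rank}P$, $\|\omega^E\|$, $\|\hc(T)\|$ and the Schatten norm $\|V^{-1}(1-P)\|_{m+1}$.
\end{lem}
\begin{proof}
Let $|\operatorname{Re}\l|\ge1$ and $R_0=(\l-\sqrt tV)^{-1}$. Then $\|R_0\|\le1$ and $\|R_0(1-P)\|_{m+1}\le C|\l|t^{-1/2}$. The finite Neumann series gives
\[
\|(\l-D_t)^{-1}-P(\l-D_t^P)^{-1}P\|_{m+1}\le C|\l|t^{-1/2}.
\]
By \eqref{calc}, this proves the assertion in operator norm for every $\phi$. By H\"older's inequality, it also proves it in trace norm for the function $(2-x)^{-m-1}$. Now write $\phi(x)$ as the product of $(2-x)^{-m-1}$ and $(2-x)^{m+1}\phi(x)$.
\end{proof}

Take $P$ to be the projection onto $\ker V$. Since $\Tr[g(\omega^{H^q})^{2j}]=0$ for $j>0$, we get, as $t\to\infty$,
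\begin{equation}\label{infty}
\F_t=f_g(H)+O(t^{-1/2}),\qquad\F_t^\wedge=\half\chi'_g(H)+O(t^{-1/2}).
\end{equation}
These estimates also hold for derivatives on $S$. To see this, trivialize $E$ locally so that the boundary condition and $P$ are constant. A derivative of $R_0$ is then $R_0\sqrt t\,\dot VR_0$ with $\dot V=(1-P)\dot V(1-P)$, and $\sqrt t\,\dot VR_0=O(|\l|)$.

\subsection{Analytic torsion forms and their variation}
Put $\F^\wedge_0=\frac m4\chi_g(H)$ and $\F^\wedge_\infty=\half\chi_g'(H)$.

\begin{defn}\label{deftor}
The equivariant analytic torsion form is
\begin{equation}\label{tor}
\T=-\int_0^\infty\Big(\F^\wedge_t-\F^\wedge_\infty-(\F^\wedge_0-\F^\wedge_\infty)f'\big(\tfrac{i\sqrt t}2\big)\Big)\frac{dt}t .
\end{equation}
\end{defn}

With the factor $\varphi$ restored, this is the definition of \cite{BL,BG} for closed fibers and of \cite{Zhu1} for product data. Convergence at $t=0$ for general data is Corollary \ref{welldef}.

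Let $(W,v)$ be a flat complex of finite rank $G$-bundles with invariant metrics, and let $\omega=\omega^W$. Its torsion form $\T(v,\omega)$ is defined by \eqref{tor}, with
\[
D_t=\tfrac{\sqrt t}2(v^*-v)+\half\omega,\qquad\F^\wedge_0=\half\chi'_g(W),\qquad\F^\wedge_\infty=\half\chi'_g(H(W)).
\]
This is a pointwise expression in $(v,\omega)$, so it makes sense without flatness. By Lemma \ref{large}, it is continuous in $(v,\omega)$ as long as $v$ has constant rank. By Lemma \ref{basic}(b), it is unchanged by an even shift of the grading. Substituting $t\mapsto a^2t$ gives
\begin{equation}\label{scale}
\T(av,\omega)=\T(v,\omega)+\big(\chi'_g(W)-\chi'_g(H(W))\big)\log a .
\end{equation}

Data depending on a parameter $u$ define data over the product of $S$ with the parameter interval. We mark the resulting objects by a tilde. For example, take the metrics $g^{TZ}/u$ with $u>0$. After conjugation by $u^{N^Z/2}$, we have $\tilde D_t=D_{tu}+\frac{du}{2u}(N^Z-\frac m2)$. By Lemma \ref{basic},
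\begin{equation}\label{trans}
\tilde\F_t=\F_{tu}+\frac{du}u\big(\F^\wedge_{tu}-\F^\wedge_0\big),\qquad\text{and so}\qquad t\,\p_t\F_t=d\F^\wedge_t .
\end{equation}

For a form $\alpha$ on $S\times I$, with $I=[u_0,u_1]$, put $\int_I\alpha=\int_{u_0}^{u_1}i_{\p_u}\alpha\,du$.

\begin{prop}\label{var}
Suppose that \eqref{tor} converges at $u_0$ and $u_1$, and that the limit below exists, all locally uniformly. Then
\[
\T(u_1)-\T(u_0)\equiv\lim_{t\to0}\int_I\tilde\F_t-\int_If_g(\tilde H).
\]
For a flat complex $W$ of finite rank, the limit is $\int_If_g(\tilde W)$.
\end{prop}
\begin{proof}
By \eqref{trans} over $S\times I$, the form $-\int_{t_0}^{t_1}\tilde\F^\wedge_t\,dt/t$ has differential $\tilde\F_{t_0}-\tilde\F_{t_1}$. Integrate over $I$, and let $t_0\to0$ and $t_1\to\infty$, using \eqref{infty}. The counterterms in \eqref{tor} do not depend on $u$.
\end{proof}

\subsection{The boundary form}\label{model}
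Consider a Euclidean vector bundle of rank $k$ over a manifold $X$, with a metric connection $\nabla$ and a unit section $n$. Let $\nabla'$ be the projected connection on $n^\perp$. Put
\[
R=(\nabla')^2,\qquad\sigma=\nabla n,\qquad\tau=\nabla'\sigma=\nabla^2n .
\]
At a point of $X$, choose an orthonormal basis $e_1,\dots,e_k$ with $e_k=n$. For $j,l<k$ put $R_{jl}=\langle Re_j,e_l\rangle$, $\sigma_j=\langle\sigma,e_j\rangle$ and $\tau_j=\langle\tau,e_j\rangle$.

Adjoin to $\Lambda(T^*X)$ odd anticommuting generators $\hc_1,\dots,\hc_k,c_k$, with $\hc_i^2=1$ and $c_k^2=-1$. Put $\Gamma=c_k\hc_k$. For $\eta\in\Lambda(T^*X)$ define
\[
\str(\eta\,\hc_1\cdots\hc_{k-1}c_k\hc_k)=(-2)^k(-1)^{(k-1)(k-2)/2}\,\eta,
\]
and let $\str$ vanish on the other Clifford monomials. The constant is the supertrace of $c_1\cdots c_{k-1}\hc_1\cdots\hc_{k-1}c_k\hc_k$ on $\Lambda(\R^k)$. Our model operator on $\R^k$ is
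\begin{equation}\label{modelop}
\D=-\hc_k\p_k-\sum_{j<k}\hc_j\Big(\p_j-\frac14\sum_{l<k}R_{jl}x_l+\frac12\tau_jx_k+\frac12c_k\sigma_j\Big).
\end{equation}

Let $\phi^\pm(x,x')$ be the kernel of $\phi(\D)$ on $\{x_k\ge0\}$ with boundary condition $\Gamma u=\pm u$. Let $\phi^0(x,x')$ be the kernel on $\R^k$. Explicitly, with $\D_0=-\sum\hc_i\p_i$,
\[
\phi^\pm=\sum_{l\ge0}\frac1{2\pi i}\int_{\mathcal C}\phi(\l)\big(G^\pm_\l(\D-\D_0)\big)^lG^\pm_\l\,d\l,\qquad G^\pm_\l=(\l+\D_0)\big(p_\l(x-x')\pm\Gamma p_\l(x-\bar x')\big).
\]
Here $p_\l$ is the exponentially decaying fundamental solution of $\l^2-\sum\p_i^2$, and $\bar x'$ is the mirror image of $x'$. For $\phi^0$ the image term is omitted. The sum is finite, because $\D-\D_0$ has positive form degree.

The Dyson series for $e^{r\D}$ is also finite, and the coefficients of $\D$ grow linearly. So finite propagation speed and \eqref{calc} give
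\begin{equation}\label{gauss}
|\phi^0|+|\phi^\pm|\le C(1+|x|+|x'|)^Ce^{-c|x-x'|^2},\qquad|\phi^\pm-\phi^0|\le C(1+|x|+|x'|)^Ce^{-c|x-x'|^2-cx_k^2}.
\end{equation}

\begin{defn}\label{defB}
Let $\beta^\pm$ and $\fe^\pm$ be the values of
\[
\int_0^\infty\str\,(\phi^\pm-\phi^0)(se_k,se_k)\,ds
\]
for $\phi(x)=xe^{x^2}$ and $\phi(x)=e^{x^2}$ respectively. Put $\beta=\beta^-$ and
\[
B=\int_0^1i_{\p_u}\beta\big(R,\,u\sigma,\,u\tau+du\wedge\sigma\big)\,du .
\]
\end{defn}

These forms are universal polynomials in $R,\sigma,\tau$. A change of basis in $n^\perp$ multiplies them by its determinant, so they are globally defined with values in the orientation line of $n^\perp$. The form $B$ is the transgression of $\beta$ along the affine path of connections from $\nabla'\oplus d$ to $\nabla$. In Theorem \ref{main}, the construction is applied to $TZ_g$ over each component of $N_g$.

\section{Intermediate Results}\label{inter}
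We now state the results on which Theorem \ref{main} rests. In the first one, $\beta^\pm$ and $\fe^\pm$ are formed from $TZ_g$ over $(\p M)_g$ and the inward normal, and $e(TZ_g)$ is the Euler form.

\begin{thm}\label{local}
There is $c>0$ such that, as $t\to0$, with all derivatives on $S$,
\[
\F_t=\int_{Z_g}f_g(F)\wedge e(TZ_g)+\sum_\pm\int_{\p_\pm Z_g}\Big(\Tr^F[g]\,\beta^\pm+f_g(F)\wedge\fe^\pm\Big)+O(t^c).
\]
\end{thm}

\begin{cor}\label{welldef}
$\F^\wedge_t=\F^\wedge_0+O(t^c)$ as $t\to0$. Hence $\T$ is a well defined smooth form.
\end{cor}
\begin{proof}
Apply Theorem \ref{local} to the metrics $g^{TZ}/u$. Multiplication by $\sqrt u$ identifies $TZ$, with its metric, connection and unit normal, with a pull-back from $M$. So the limit has no $du$-component. Now use \eqref{trans}.
\end{proof}

\begin{prop}\label{sym}
$\beta^+(R,-\sigma,-\tau)=\beta^-(R,\sigma,\tau)$ and $\fe^+(R,-\sigma,-\tau)=-\fe^-(R,\sigma,\tau)$.
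\end{prop}

Put $\E=\T-\T_1-\T_2-\T_\MV$. We say that the data are of product type near $N$ if there is a collar $(-\ell,\ell)\times N$ on which $g^{TZ}=ds^2+g^{TY}$, and on which $T^HM$, $(F,\nabla^F,h^F)$ and the $G$-action are pulled back from $N$.

\begin{thm}\label{product}
If the data are of product type near $N$, then $\E\equiv\frac{\log2}2\chi_g(Y,F)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Take the collar of $N$ given by fiberwise normal geodesics. Pull back the data from $N$ to this collar, and patch with the given data by an invariant cut-off function. This gives invariant data of product type near $N$ that agree with the given ones at the points of $N$. Join the two linearly by a parameter $u\in I=[0,1]$, with the given data at $u=1$. For the horizontal bundles, this means interpolating the projections $P^{TZ}$.

Along $N$ the values of the data do not depend on $u$. The Bismut connection is the fiberwise Levi-Civita connection in vertical directions, and $\nabla^{TZ}_{U^H}=L_{U^H}+\Theta_U$. These expressions are affine in the first derivatives of the data. So along $N$ the connection is affine in $u$, and it has no $du$-component. Its projection to $TY$ is the Bismut connection of $N\to S$ for every $u$, and $n$ is parallel for $u=0$. Therefore, over $N_g\times I$,
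\[
(\tilde R,\tilde\sigma,\tilde\tau)=(R,\ u\sigma,\ u\tau+du\wedge\sigma).
\]

Apply Proposition \ref{var} and Theorem \ref{local} to $M$, $M_1$ and $M_2$, and apply Proposition \ref{var} to \eqref{mv}. In $\E(1)-\E(0)$, the cohomological terms cancel. So do the interior terms and the terms on $\p M$. The inward normal of $Z_2$ is $-n$. By Proposition \ref{sym}, the two $\fe$-terms on $N$ cancel and the two $\beta$-terms are equal. Hence
\[
\E(1)-\E(0)\equiv-2\int_I\int_{Y_g}\Tr^F[g]\,\beta(\tilde R,\tilde\sigma,\tilde\tau)=-2\int_{Y_g}\Tr^F[g]\,B .
\]
Theorem \ref{product} gives $\E(0)$, and \eqref{maineq} follows.
\end{proof}

\section{The Small Time Limit}\label{small}
In this section we prove Theorem \ref{local}.

\subsection{$D_t$ as a twisted Dirac operator}
Let $(f_\alpha)$ be a basis of $TS$, with dual basis $(f^\alpha)$. Write $c_i=c(e_i)$ and $\hc_i=\hc(e_i)$. For a form $\eta$ on $M$, define $\bc(\eta)$ by expanding $\eta$ in the coframe $(f^\alpha,e^i)$ and replacing each $e^i$ by $c_i$. Let $\nabla$ be the connection on $\Lambda(T^*Z)\otimes F$ induced by $\nabla^{TZ}$ and $\nabla^F+\half\omega^F$. Along a fiber, Bismut's connection \cite{Bi} is
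\[
\on_X=\nabla_X+\frac12\sum\Theta_{f_\alpha}(X,e_j)f^\alpha c_j+\frac18\sum\langle T(f_\alpha,f_\beta),X\rangle f^\alpha f^\beta .
\]
It satisfies $[\on_X,\hc(X')]=\hc(\nabla^{TZ}_XX')$. Since $d^{Z,*}-d^Z=-\sum\hc_i\nabla_{e_i}+\half\sum c_i\omega^F(e_i)$, formulas \eqref{Dt} and \eqref{omegaE} give
\begin{equation}\label{dirac}
D_4=-\sum_i\hc_i\on_{e_i}+\half\bc(\omega^F).
\end{equation}
Moreover, $D_{4\e^2}$ is obtained from $\e D_4$ by replacing $f^\alpha$ with $f^\alpha/\e$.

Let $\on^\p$ be the corresponding connection of the fibration $\p M\to S$, extended so that $c(n)$ and $\hc(n)$ are parallel. Let $\sigma=\nabla^{TZ}n$ on $\p M$.

\begin{lem}\label{curv}
\begin{enumerate}
\item[(a)] For $X,X'\in TZ$, the curvature $(\on)^2(X,X')$ is $\half\bc(\langle R^{TZ}X,X'\rangle)$ plus terms that contain no $c_i$ and no $f^\alpha$.
\item[(b)] For $X\in T\p Z$, we have $\on_X=\on^\p_X+\half c(n)\bc(\langle\sigma,X\rangle)-\half\hc(n)\hc(\nabla^{TZ}_Xn)$.
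\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is due to Bismut \cite{Bi}; see also \cite[Chapter 10]{BGV}. We recall the argument, which also gives (b). Take the $f_\alpha$ orthonormal for a metric $g^{TS}$. Let $\nabla^\mu$ be the Levi-Civita connection of $g^{TZ}\oplus\mu^{-2}\pi^*g^{TS}$, with curvature $R^\mu$. Its vertical block is $\nabla^{TZ}$. By Koszul's formula,
\[
\langle\nabla^\mu_X\mu f_\alpha,e_j\rangle=\mu\,\Theta_{f_\alpha}(X,e_j),\qquad\langle\nabla^\mu_X\mu f_\alpha,\mu f_\beta\rangle=\half\mu^2\langle T(f_\alpha,f_\beta),X\rangle .
\]
Clifford multiplication by the covector $f^\alpha$ becomes exterior multiplication as $\mu\to0$. So the part of $\on$ that involves $c_i$ and $f^\alpha$ is the limit of the spin connection $\frac14\sum\langle\nabla^\mu E_a,E_b\rangle c(E_a)c(E_b)$, where $(E_a)=(e_i,\mu f_\alpha)$. The remaining parts are $-\frac14\sum\langle\nabla^{TZ}e_i,e_j\rangle\hc_i\hc_j$ and the connection on $F$.

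Now $\langle R^\mu(X,X')E_a,E_b\rangle=\langle R^\mu(E_a,E_b)X,X'\rangle$. The mixed blocks of $\nabla^\mu$ are $O(\mu)$, so the $2$-form $\langle R^\mu X,X'\rangle$ tends to $\langle R^{TZ}X,X'\rangle$. This proves (a).

Since $T^HM$ is tangent to $\p M$, the vector $n$ is the unit normal of $\p M$ for every $\mu$. The second fundamental form is symmetric, so $\langle\nabla^\mu_Xn,E_a\rangle=\langle\nabla^{TZ}_{E_a}n,X\rangle$ for $E_a$ tangent to $\p M$. Separating the terms that contain $c(n)$ or $\hc(n)$ gives (b).
\end{proof}

\subsection{Rescaling at the boundary}
Fix $y\in\p Z_g$, and let $k=\dim Z_g$ at $y$. Choose an orthonormal basis of $T_yZ$ as follows: $e_1,\dots,e_{k-1}$ are tangent to $\p Z_g$, $e_k=n$, and $e_{k+1},\dots,e_m$ span the normal space $\nu$ of $Z_g$. Let $(x_j)_{j\ne k}$ be normal coordinates on $\p Z$ at $y$, and let $x_k$ be the distance to $\p Z$.

Trivialize $\Lambda(T^*S)\otimes\Lambda(T^*Z)\otimes F$ in two stages. First use parallel transport for $\on^\p$ along radial geodesics of $\p Z$. Then use parallel transport for $\on$ along normal geodesics. Transport the $e_i$ along the same paths, using $\nabla^{T\p Z}$ and then $\nabla^{TZ}$. In this trivialization $g$ and the $\hc_i$ are constant, and $\Gamma$ is constant on the boundary. Also $e_k=\p_k$, and the other $e_i$ have no $\p_k$-component.

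We have $\on=d+\A$, where $\A$ takes values in the algebra $\mathbb A$ generated by the $f^\alpha$, $c_i$, $\hc_i$ and $\operatorname{End}(F_y)$. Filter $\mathbb A$ by giving weight $1$ to the $f^\alpha$ and to $c_1,\dots,c_{k-1}$, and weight $0$ to the other generators. Parallel transport preserves the filtration by total degree in the $f^\alpha$ and all the $c_i$. Hence the curvatures have weight at most $2$ at every point, and $\bc(\omega^F)$ has weight at most $1$.

By construction $\A(\p_k)=0$, and $\p_k\A(\p_j)=(\on)^2(\p_k,\p_j)$. On $x_k=0$, we use Lemma \ref{curv}(b), the usual expansion of a connection in radial gauge, and Lemma \ref{curv}(a) for $\p M$. For $j\neq k$ this gives
\begin{equation}\label{taylor}
\A(\p_j)=\frac12c_k\bc(\sigma_j)-\frac14\sum_{l\ne k}\bc(R_{jl})x_l+\frac12\bc(\tau_j)x_k+w_0+w_1(x)+w_2(x).
\end{equation}
Here $R,\sigma,\tau$ are the forms of \S\ref{model} for $TZ|_{\p M}$ at $y$. The term $w_0$ is constant and has weight $0$. The term $w_1$ is linear and has weight at most $1$. The term $w_2$ is $O(|x|^2)$ and has weight at most $2$.

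Let $\mathbb A$ act on itself by left multiplication, which does not affect the $\mathbb A$-valued kernels. Identify the Clifford algebra of $c_1,\dots,c_{k-1}$ with an exterior algebra, in such a way that $c_j$ acts by $\e^{-1}e^j\wedge-\e\,i_{e_j}$. Call this representation $\rho_\e$. Its space is $\Lambda(T_y^*(\p M)_g)$ tensored with the algebra of the generators of weight $0$. We fix a Hermitian metric on it for which the $\hc_i$ and $\Gamma$ are self-adjoint.

Let $D^\e$ be the operator $\rho_\e(D_{4\e^2})$ after the substitution $x\mapsto\e x$. By \eqref{dirac}, a term of $\A$ of weight $w$ that vanishes to order $d$ at $0$ enters $D^\e$ with the factor $\e^{1+d-w}$. So \eqref{taylor} shows that $D^\e$ has a limit $D^0$, in which all forms are pulled back to $(\p M)_g$.

Over $(\p M)_g$ the connection preserves $TZ_g$ and $\nu$, and $n\in TZ_g$. Hence $\sigma_j$ and $\tau_j$ pull back to zero for $j>k$, and so does $R_{jl}$ for $j<k<l$. Therefore
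\begin{equation}\label{limit}
D^0=\D+\D_\nu+\half\omega^F,\qquad\D_\nu=-\sum_{j>k}\hc_j\Big(\p_j-\frac14\sum_{l>k}R_{jl}x_l\Big),
\end{equation}
where $\D$ is the operator \eqref{modelop} for $TZ_g$. The coefficients of the first order operator $D^\e-D^0$, and all their derivatives, are $O(\e(1+|x|)^2)$.

Let $K(x,x')$ be the kernel of $\phi(D_{4\e^2})$ with respect to $dx'$, and put $K^\e(x,x')=\e^m\rho_\e(K(\e x,\e x'))$. Put $L=|\log\e|$.

\begin{lem}\label{conv}
Fix $C_0>0$. For $|x|,|x'|\le C_0L$, the kernel $K^\e(x,x')$ differs from the kernel of $\phi(D^0)$ by $O(\e^{1/(m+1)}L^C)$. The same holds on the full space, if the data are extended across the boundary and no boundary condition is imposed.
\end{lem}
\begin{proof}
Let $\zeta$ be a cut-off function that equals $1$ for $|x|\le(C_0+4)L$, is supported in a ball of twice that radius, and has bounded derivatives. Put $\D_0=-\sum_{i\le m}\hc_i\p_i$, and
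\[
\bar D^\e=\D_0+\zeta(D^\e-\D_0),\qquad\bar D^0=\D_0+\zeta(D^0-\D_0).
\]
These operators have the same boundary condition and the same domain.

\emph{Step 1: uniform bounds.} The operator $\bar D^\e$ is a sum of three terms. The first is skew-adjoint and preserves form degree. The second has positive form degree and norm $O(L)$. The third has norm $O(\e L^2)$. For the sum of the first two, the Dyson series is finite, so the group it generates is bounded by $C(1+L|r|)^C$. Adding the third term gives, for small $\e$,
\[
\|e^{r\bar D^\e}\|\le L^Ce^{|r|/2}.
\]
Thus $\|(\l-\bar D^\e)^{-1}\|\le L^C$ for $|\operatorname{Re}\l|\ge1$. The principal part of $\bar D^\e$ is a small perturbation of $\D_0$. So the elliptic estimate for $\D_0$ shows that this resolvent maps $H^s$ to $H^{s+1}$ with norm at most $(|\l|L)^{C_s}$. The same bounds hold for $\bar D^0$ and for the adjoints.

\emph{Step 2: comparison.} Let $J=\phi(\bar D^\e)-\phi(\bar D^0)$. The resolvent identity and \eqref{calc} give $\|J\|\le\e L^C$ on $L^2$. Write
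\[
\phi(x)=(2-x)^{-s}\cdot(2-x)^{2s}\phi(x)\cdot(2-x)^{-s},\qquad s>m/2+1 .
\]
By Step 1 and Sobolev embedding, the kernel of $J$ has $C^1$-norm at most $L^C$. Testing against the indicator functions of balls of radius $r\le1$, we get
\[
|J(x,x')|\le C(r^{-m}\e+r)L^C .
\]
Take $r=\e^{1/(m+1)}$.

\emph{Step 3: removing the cut-off.} Split $\hat\phi$ in \eqref{calc} smoothly into a part supported in $|r|\le2L$ and a part supported in $|r|\ge L$. By finite propagation speed, the first part gives the same kernel at $(x,x')$ with or without $\zeta$. The second part and its derivatives are $O(e^{-cr^2})$. The group $e^{rD_{4\e^2}}$ grows polynomially in $|r|$ and $1/\e$. Integrating by parts in $r$ and using elliptic estimates, we see that the second part contributes $O(\e^{-C}e^{-cL^2})=O(\e^\infty)$. The same holds for $\bar D^\e$, $\bar D^0$ and $D^0$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
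Extend the data smoothly and invariantly to the fiberwise double of $M$. Let $K_t$ and $K^0_t$ be the kernels of $f(D_t)$ on $Z$ and on its double, where $t=4\e^2$. Then
\begin{equation}\label{split}
\F_t=\int_Z\tr_s\big[gK^0_t(g^{-1}x,x)\big]dv+\int_Z\tr_s\big[g(K_t-K^0_t)(g^{-1}x,x)\big]dv .
\end{equation}
By Step 3 above, the first integrand is $O(\e^\infty)$ outside a $C_0\e L$-neighborhood of $Z_g$, for a suitable $C_0$. The second is $O(\e^\infty)$ outside such a neighborhood of $\p Z_g$.

\emph{The boundary term.} Parametrize the latter neighborhood by $y\in\p Z_g$ and $\e(x_k,\dots,x_m)$. The Jacobian is $\e^{m-k+1}(1+O(\e L))$. Passing to the rescaled kernel gives a factor $\e^{-m}$. The supertrace selects the monomials that contain $c_1\cdots c_{k-1}$, and replacing this product by $e^1\wedge\dots\wedge e^{k-1}$ gives a factor $\e^{k-1}$. These powers cancel. By Lemma \ref{conv} and the bounds \eqref{gauss}, which also hold for $D^0$, we may replace $D^\e$ by $D^0$ and integrate over all $(x_k,\dots,x_m)$ with $x_k\ge0$. The error is $O(\e^{1/(m+1)}L^C)$.

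The three summands in \eqref{limit} anticommute, and the last two commute with $\Gamma$. Hence
\[
f(D^0)=\big(\D+\D_\nu+\half\omega^F\big)\,e^{\D^2}e^{\D_\nu^2}e^{(\omega^F)^2/4},
\]
and the supertrace factors accordingly. For the $\nu$-factor we claim that
\begin{equation}\label{normal}
\int_\nu\tr_s\big[ge^{\D_\nu^2}(g^{-1}x,x)\big]dx=1,\qquad\int_\nu\tr_s\big[g(\D_\nu e^{\D_\nu^2})(g^{-1}x,x)\big]dx=0 .
\end{equation}
The second identity holds because the operator is odd on $\Lambda(\nu^*)$. For the first, replace $R$ by $uR$. The $u$-derivative is the supertrace of a supercommutator. It vanishes, because the kernels are polynomials times a Gaussian in $x-x'$, and $g$ fixes no nonzero vector of $\nu$. At $u=0$ the integral is $\det(1-g|_\nu)/|\det(1-g|_\nu)|=1$.

Finally, $\Tr[ge^{(\omega^F)^2/4}]=\Tr^F[g]$. By Definition \ref{defB}, the second term of \eqref{split} converges to the boundary terms in the theorem.

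\emph{The interior term.} This is the local computation of \cite{BL,BG}, and it also follows from the argument above. Rescale at a point of $Z_g$ in the double, using radial trivialization and giving weight $1$ to $c_1,\dots,c_k$. Then \eqref{limit}, Lemma \ref{conv} and \eqref{normal} hold with $\D$ replaced by $\D'=-\sum_{j\le k}\hc_j(\p_j-\frac14\sum_{l\le k}R_{jl}x_l)$, where $R$ is now the curvature of $TZ_g$.

The kernel $f(\D')(0,0)$ vanishes, since $x\mapsto-x$ sends $\D'$ to $-\D'$. By Mehler's formula \cite[Chapter 4]{BGV}, the supertrace of $e^{\D'^2}(0,0)$ is $e(TZ_g)$. Truncating the integral at $\p Z$, and not along normal fibers of $Z_g$, affects only base points within $O(\e L)$ of $\p Z_g$. This costs $O(\e L^C)$. So the first term of \eqref{split} converges to $\int_{Z_g}f_g(F)\wedge e(TZ_g)$ at the same rate.

\emph{Derivatives.} Differentiating $\bar D^\e$ in $y$ or along $S$ gives first order operators whose coefficients are $O(L^C)$. By Step 1, all derivatives of the rescaled kernels are therefore bounded by powers of $L$. The same is then true of the derivatives of $\F_t$. Interpolation with the uniform estimate proves the theorem for any $c<1/(2m+2)$.\qed

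\section{Moving Boundary Conditions and the Mayer--Vietoris Sequence}\label{moving}
In this section the data are of product type on a collar $(-\ell,\ell)\times N$, and we prove Theorem \ref{product}.

\subsection{The deformation}
Let $0<a\le1$. Give $F$ the metric $h^F$ on $M_1$ and $a^2h^F$ on $M_2$. Consider the complex of pairs $(u_1,u_2)$ of forms on $Z_1,Z_2$ whose pull-backs to $Y$ agree. Its cohomology is $H$. Its projection to $u_1$ gives the sequence \eqref{mv}. The adjoint condition on $Y$ is $i_nu_1=a^2i_nu_2$. Let $D_t(a)$ be the operator \eqref{Dt} on $Z_1\sqcup Z_2$ with these two conditions. Then $D_t(1)$ is the operator of $M$.

Multiply $u_2$ by $a$, so that the $L^2$-metric no longer depends on $a$. Fold the collar by the reflection in $N$. Near $Y$, a pair then becomes a $\C^2$-valued form on $[0,\ell)\times Y$. Put $\theta=\arctan a$, and let $p_\theta$ be the orthogonal projection onto $\C(\cos\theta,\sin\theta)$. The conditions become the absolute condition on the range of $p_\theta$ and the relative condition on its kernel. In particular they are elliptic, and they make sense at $a=0$. There $D_t(0)$ is the direct sum of the operators of $M_1$ and $M_2$.

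Choose $\psi\in C_c^\infty([0,\ell))$ equal to $1$ near $0$, and put
\[
U_a=\exp(\theta\psi(s)J),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The unitary operator $U_a$ maps the domain for $a=0$ onto the domain for $a$. It commutes with $g$, $N^Z$, $\omega^E$ and $\hc(T)$, and
\begin{equation}\label{gauge}
U_a^{-1}d^ZU_a=d^Z+\theta\,d\psi\wedge J .
\end{equation}
So, up to this conjugation, $D_t(a)$ is a smooth family of bounded perturbations of $D_t(0)$ for $a\in[0,1]$.

Lemmas \ref{basic} and \ref{large} and Proposition \ref{var} hold for these operators, with the same proofs. Indeed, the matching condition is preserved by $C'_t$ and its adjoint condition by $C''_t$, also when $a$ is regarded as a base variable. Let $1_2$ be the indicator function of $Z_2$.

\begin{lem}\label{collar}
As $t\to0$, uniformly for $a\in[0,1]$,
\begin{align*}
\F^\wedge_t(a)&=\F^\wedge_t(0)+O(e^{-c/t}),\\
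\Tr_s\big[g1_2f'(D_t(a))\big]&=\chi_g(H_2)+\sin^2\theta\,\chi_g(Y,F)+O(e^{-c/t}).
\end{align*}
\end{lem}
\begin{proof}
We use finite propagation speed and work modulo $O(e^{-c/t})$. Outside $\{s\le\ell/2\}$, the kernel of $f'(D_t(a))$ at $(g^{-1}x,x)$ does not depend on $a$. Inside, it is
\[
K^-\otimes p_\theta+K^+\otimes(1-p_\theta),
\]
where $K^-$ and $K^+$ are the absolute and relative kernels on $[0,\infty)\times Y$. Since $\tr p_\theta=1$, the first assertion follows.

Since $\tr(1_2p_\theta)=\sin^2\theta$, the second supertrace exceeds its value at $a=0$ by $\sin^2\theta\Tr_s[g(K^--K^+)]$. That value is $\chi_g(H_2)$, by Lemma \ref{basic}(b).

On the cylinder $D_t^2=(D_t^Y)^2+\frac t4\p_s^2$, where $D_t^Y$ is the operator of $N\to S$. On the half-line, the Neumann and Dirichlet heat operators differ by an operator of trace $\half$. So on forms on the half-line, the absolute and relative heat operators differ by an operator of supertrace $1$. Also $\Tr_s[ge^{b(D^Y_t)^2}]=\chi_g(Y,F)$ for all $b>0$. Applying $1+2\p_b$ at $b=1$ gives $\Tr_s[g(K^--K^+)]=\chi_g(Y,F)$.
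\end{proof}

By Lemma \ref{collar} and Corollary \ref{welldef}, formula \eqref{tor} defines a torsion form $\T(a)$ for $a>0$. Let $\T_\MV(a)$ be the torsion form of \eqref{mv} for the deformed $L^2$-metrics. Put $\E(a)=\T(a)-\T_1-\T_2-\T_\MV(a)$, so that $\E(1)=\E$.

\begin{prop}\label{log2}
$\E(1)-\E(a)\equiv\half\chi_g(Y,F)\log\frac2{1+a^2}$.
\end{prop}
\begin{proof}
Over $S\times I$ with $I=[a,1]$, we have $\tilde D_t=D_t(a)+\frac{da}a1_2$. Proposition \ref{var} and Lemmas \ref{basic}(c) and \ref{collar} give
\[
\T(1)-\T(a)\equiv\int_a^1\Big(\chi_g(H_2)+\frac{u^2}{1+u^2}\chi_g(Y,F)\Big)\frac{du}u-\int_If_g(\tilde H).
\]
The metric of $H_1$ is constant, and that of $H_2$ is multiplied by $a^2$. So
\[
\T_\MV(1)-\T_\MV(a)\equiv\int_a^1\chi_g(H_2)\frac{du}u-\int_If_g(\tilde H).
\]
Subtract the two identities.
\end{proof}

\subsection{The small eigenvalues}
Let $\H=H_1\oplus H_2$ and $\omega_0=\omega^{H_1}\oplus\omega^{H_2}$. The connecting map $\p$ makes $\H$ a flat complex. Put $\kappa=\chi_g'(\H)-\chi'_g(H)$.

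\begin{prop}\label{eig}
As $a\to0$, we have $\T(a)-\T_1-\T_2=\T(\p,\omega_0)+\kappa\log a+o(1)$.
\end{prop}
\begin{proof}
We work in the gauge \eqref{gauge}. For small $a$, let $P_a$ be the spectral projection for the eigenvalues of $V(a)^2$ that tend to $0$ with $a$. It is smooth in $a$, and it commutes with $g$, $N^Z$ and the differential. The rest of the spectrum stays away from $0$. Identify $\H$ with the range of $P_a$ by the unitary map $P_a(P_0P_aP_0)^{-1/2}$. The compression $\omega_a$ of $\omega^E$ tends to $\omega_0$.

The differential on $\H$ vanishes at $a=0$. So it has the form $av_a$, with $v_a$ smooth. Since $d^ZP_0=0$ and $P_0d^Z=0$, we get $v_0=P_0(d\psi\wedge J)P_0$.

For $u_2\in H_2$, the form $d\psi\wedge u_2=d^Z(\psi u_2)$, reflected to $Z_1$, is exact in the absolute complex. For $u_1\in H_1$, the form $d^Z(\psi u_1)$, reflected to $Z_2$, represents $\p u_1$. Hence $v_0=\p$. The cohomology of $v_a$ is isomorphic to $H$ for $a>0$ by Hodge theory, and for $a=0$ by the exactness of \eqref{mv}. Thus $v_a$ has constant rank, and \eqref{scale} gives
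\[
\T(av_a,\omega_a)=\T(\p,\omega_0)+\kappa\log a+o(1).
\]

Let $\Phi_a(t)$ be the form $\F^\wedge_t$ of the pair $(v_a,\omega_a)$, so that $\Phi_a(0)=\half\chi_g'(\H)$. We have $\chi_g(H)=\chi_g(\H)$. Combining the counterterms in \eqref{tor} therefore gives
\[
\T(a)-\T_1-\T_2-\T(av_a,\omega_a)=-\int_0^\infty\Big(\F_t^\wedge(a)-\F^\wedge_t(0)-\Phi_a(a^2t)+\Phi_a(0)\Big)\frac{dt}t .
\]
For fixed $t$, the bracket tends to $0$ as $a\to0$. For $t\le1$, it is $O(\sqrt t)$ uniformly in $a$, by Lemma \ref{collar}. For $t\ge1$, Lemma \ref{large} shows that $\F^\wedge_t(a)-\Phi_a(a^2t)$ and $\F^\wedge_t(0)-\Phi_a(0)$ are $O(t^{-1/2})$ uniformly in $a$. The proposition follows by dominated convergence.
\end{proof}

\subsection{The Mayer--Vietoris sequence}
Let $K=\ker\p\subset H_1$ and $Q=H_2/\operatorname{im}\p$, with their induced flat connections and metrics. We identify $Q$ with $(\operatorname{im}\p)^\perp$. Let $\T^0_\MV$ be the torsion form of \eqref{mv} with $H$ replaced by the flat orthogonal sum $Q\oplus K$.

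\begin{lem}\label{mvlim}
As $a\to0$, we have $\T_\MV(a)\equiv\T^0_\MV+\kappa\log a+o(1)$.
\end{lem}
\begin{proof}
After $u_2$ has been multiplied by $a$, the sequence \eqref{mv} becomes
\[
\cdots\to H_2\xrightarrow{\ e_a\ }\ker V(a)\xrightarrow{\ r_a\ }H_1\xrightarrow{\ a\p\ }H_2\to\cdots .
\]
All these spaces lie in $L^2(Z_1)\oplus L^2(Z_2)$, and $e_a,r_a$ are the orthogonal projections. The factor $a$ in $a\p$ can be absorbed by multiplying the metrics of $H^q_2,H^q,H^q_1$ by $a^{2q}$. By Proposition \ref{var}, replacing $a\p$ by $\p$ therefore subtracts $\kappa\log a$, modulo exact forms.

Since $v_a$ has constant rank and $U_a\to1$, the projection onto $\ker V(a)$ converges in norm to the projection onto $Q\oplus K$. The operator $\omega^E$ preserves $L^2(Z_1)$ and $L^2(Z_2)$, so its compression converges to $\omega^Q\oplus\omega^K$. Thus the exact complex $(e_a,r_a,\p)$, together with its form $\omega$, converges to the one that defines $\T_\MV^0$. The lemma follows from the continuity of finite rank torsion forms.
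\end{proof}

\begin{lem}\label{alg}
$\T(\p,\omega_0)\equiv\T^0_\MV$.
\end{lem}
\begin{proof}
We use the standard deformation to the split case; compare \cite[Appendix I]{BL}. Up to even shifts, the two sides are the sums over $q$ of the torsion forms of
\[
H_1^q\to H_2^{q+1}\qquad\text{and}\qquad K^q\to H_1^q\to H_2^{q+1}\to Q^{q+1},
\]
with $H_1^q$ in degree $q$ in both. By Proposition \ref{var}, the difference is independent, modulo exact forms, of the metrics on $H_1$ and $H_2$, provided $K$ and $Q$ carry the induced metrics.

Multiply the metric by $u^2$ on $K\subset H_1$, and by $u^{-2}$ on $(\operatorname{im}\p)^\perp\subset H_2$. In orthonormal frames, all the maps are unchanged. Since $K$ and $\operatorname{im}\p$ are flat subbundles, the off-diagonal blocks of $\omega_0$ are multiplied by $u$.

As $u\to0$, both complexes split into direct sums with the common summand $K^\perp\to\operatorname{im}\p$. The other summands are $K$ and $Q$ with zero differential, or the identity maps of $K$ and $Q$. For these the integrand in \eqref{tor} vanishes.
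\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By Proposition \ref{eig} and Lemmas \ref{mvlim} and \ref{alg}, we have $\E(a)\equiv o(1)$ as $a\to0$. Now let $a\to0$ in Proposition \ref{log2}.
\end{proof}

\section{Computation of the Boundary Form}\label{comp}

\subsection{Symmetries}
\begin{proof}[Proof of Proposition \ref{sym}]
Substitute $\hc_k\mapsto-\hc_k$, and $x_j\mapsto-x_j$ for $j<k$. By \eqref{modelop}, this takes the operator for $(R,-\sigma,-\tau)$ to minus the operator for $(R,\sigma,\tau)$. It changes the signs of $\Gamma$ and $\str$, and it fixes the $x_k$-axis. The proposition follows, since $f$ is odd and $e^{x^2}$ is even.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thmB}]
Let $\dagger$ be the anti-automorphism that fixes the $\hc_i$ and changes the sign of $c_k$ and of $1$-forms. It fixes $\Gamma$ and changes the sign of $\D-\D_0$. So $\D$ is skew with respect to the pairing $\int u^\dagger v$. The kernels $f^\pm(x,x)$ and $f^0(x,x)$ are therefore odd elements on which $\dagger=-1$.

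Let $\eta$ have degree $k-1+r$. The monomial $\eta\,\hc_1\cdots\hc_{k-1}c_k\hc_k$ has the parity of $r$, and $\dagger$ acts on it by $(-1)^{r(r+1)/2}$. Hence only $r\equiv1\pmod 4$ occurs in $\beta$. The transgression lowers the degree by one.
\end{proof}

\subsection{Two-dimensional fibers}
\begin{proof}[Proof of the second assertion of Theorem \ref{thmB}]
Let $k=2$. Then $R=0$ and $\sigma^2=0$. Since $\beta$ has even degree, it depends only on $\tau$. So we may set $\sigma=0$ when computing it, and
\begin{equation}\label{Bbeta}
B=\sigma\,\beta(\tau)/\tau .
\end{equation}
The substitution $\hc_i\mapsto-\hc_i$ changes the signs of $\D$ and $\Gamma$, and preserves $\str$. Hence $\beta^+=-\beta^-$, and $\beta=\half(\beta^--\beta^+)$. By Proposition \ref{sym}, $\beta$ is odd in $\tau$.

Use the representation
\[
\hc_1=-\Gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\hc_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
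\]
On odd elements, $\str=-2\tr$. Put $\tau=2ib$, and work with formal power series in $b$. After Fourier transform in $x_1$, the operator is $-\hc_2\p_2-iw\hc_1$, where $w=\xi+bx_2$. Its decaying eigenfunction $\psi$ with eigenvalue $\l\in\mathcal C$ satisfies
\begin{equation}\label{ode}
\psi_1'=-(\l-iw)\psi_2,\qquad\psi_2'=-(\l+iw)\psi_1 .
\end{equation}
The absolute condition is $u_2(0)=0$, and the relative condition is $u_1(0)=0$. The quotient $q=\psi_2/\psi_1$ depends on $(\xi,x_2)$ only through $w$.

The difference of the absolute and relative resolvents has range spanned by $\psi$. Since $(\l-\D)\p_\l\psi=-\psi$, the two resolvents send $\psi$ to
\[
-\p_\l\psi+\big(\p_\l\log\psi_2(0)\big)\psi\qquad\text{and}\qquad-\p_\l\psi+\big(\p_\l\log\psi_1(0)\big)\psi .
\]
So the trace of their difference is $\p_\l\log q$, evaluated at $w=\xi$. Integrating by parts in \eqref{calc}, we obtain
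\begin{equation}\label{krein}
\beta=\frac1{2\pi}\int_\R dw\ \frac1{2\pi i}\int_{\mathcal C}f'(\l)\log q\,d\l .
\end{equation}

Let $\rho=\sqrt{\l^2+w^2}$, with $\operatorname{Re}\rho>0$. At $b=0$ we have $q=q_0=\rho/(\l-iw)$. This term does not contribute, since $\beta$ is odd in $b$. Write $q=q_0e^{i\eta}$. Then \eqref{ode} becomes
\[
\sin\eta=\frac b{2\rho}\Big(\frac\l{\rho^2}+\p_w\eta\Big).
\]
This determines the terms $\eta_j$ of order $b^j$ recursively, and each is $O(|w|^{-3})$. The first three are
\[
\eta_1=\frac{b\l}{2\rho^3},\qquad\eta_2=\frac b{2\rho}\p_w\eta_1,\qquad\eta_3=\frac{\eta_1^3}6+\frac b{2\rho}\p_w\eta_2 .
\]
We have $\int\rho^{-3}dw=2\l^{-2}$, $\int\rho^{-9}dw=\frac{32}{35}\l^{-8}$ and $\int w^2\rho^{-9}dw=\frac{16}{105}\l^{-6}$. After one integration by parts in the last term,
\[
\int\eta_1\,dw=\frac b\l,\qquad\int\eta_3\,dw=\frac{b^3}8\Big(\frac{\l^3}6\int\rho^{-9}dw-3\l\int w^2\rho^{-9}dw\Big)=-\frac{4b^3}{105\,\l^5}.
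\]
Since $f'(\l)=1+3\l^2+\frac52\l^4+\cdots$, taking residues in \eqref{krein} gives
\[
\beta=\frac i{2\pi}\Big(b-\frac2{21}b^3+O(b^5)\Big)=\frac\tau{4\pi}\Big(1+\frac{\tau^2}{42}+O(\tau^4)\Big).
\]
Now apply \eqref{Bbeta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{example}]
Here $N\cong\mathsf P$. Let $\vartheta$ be the connection form, normalized to have integral $2\pi$ on each fiber. The horizontal flows are isometries of the fibers and preserve $n$, so $\sigma$ vanishes on horizontal vectors. On the unit sphere, the derivative of the inward normal along the rotation field is $-\cos r$ times the unit tangent. Hence $\sigma=-\cos r\,\vartheta$ and $\tau=-\cos r\,d\vartheta$.

We restore the factor $\varphi$. Since $\varphi\big((d\vartheta)^2\big)=-c_1^2$, Theorem \ref{thmB} gives
\[
-2\varphi\int_YB=\cos r-\frac{\cos^3r}{42}\,c_1^2+\text{terms of degree}\ge8 .
\]
Since $\chi(S^1)=0$, the corollary follows from Theorem \ref{main}.
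\end{proof}

\end{document}
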